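\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\from}{\colon}
\newcommand{\TIME}{\mathbf{TIME}}
\newcommand{\SPACE}{\mathbf{SPACE}}
\newcommand{\lem}{\leq_m^{\TIME(g^*)}}
\newcommand{\leT}{\leq_T^{\SPACE(g^*)}}
\newcommand{\eqm}{\equiv_m^{\TIME(g^*)}}
\newcommand{\eqT}{\equiv_T^{\SPACE(g^*)}}
\newcommand{\strings}{2^{<\omega}}
\newcommand{\langs}{\mathcal{P}(\strings)}
\newcommand{\cantor}{2^\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\define}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof that polynomial time Turing equivalence is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marks proved by forcing that polynomial time Turing equivalence, like many
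other resource bounded equivalence relations, is a universal countable Borel
equivalence relation. We reprove his theorem in full by writing down a
reduction directly from a sequence of incompressible strings. We also recover
his result that these relations stay universal on the sets which are large in
the sense of Martin's game.
\end{abstract}

\section{Introduction}

\subsection{Universality of time and space bounded equivalence relations}

This paper gives a short proof of a theorem of Marks \cite{Marks} on the Borel
complexity of the degree notions of complexity theory. Throughout,
$g \from \N \to \N$ is an arbitrary strictly increasing, time constructible
function with $g(n) \geq n^2$. We write $g^k$ for the $k$th iterate of $g$
under composition, and abbreviate $\bigcup_k O(g^k)$ to $g^*$. For languages
$a, b \in \langs$, we write $a \lem b$ if $a$ is many-one reducible to $b$ in
time $O(g^k)$ for some $k$, and $a \leT b$ if $a$ is Turing reducible to $b$ in
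space $O(g^k)$ for some $k$. Asking for reductions in both directions gives the
equivalence relations $\eqm$ and $\eqT$.

An equivalence relation $F$ on a standard Borel space $X$ is \define{countable
Borel} if it is Borel in $X^2$ and each of its classes is countable. A
\define{Borel reduction} of $F$ to another such relation $E$ is a Borel map $f$
satisfying $x \mathrel{F} y \iff f(x) \mathrel{E} f(y)$. If every countable
Borel equivalence relation has a Borel reduction to $E$, then $E$ is
\define{universal}.

\begin{thm}[Marks {\cite[Theorem 1.1]{Marks}}]\label{main}
If $E$ is a countable Borel equivalence relation on $\langs$ and
\[ {\eqm} \;\subseteq\; E \;\subseteq\; {\eqT}, \]
then $E$ is universal.
\end{thm}

Taking $g(n) = n^2$ covers both polynomial time many-one equivalence and
polynomial time Turing equivalence. By contrast, a recent preprint of Steifer
\cite{Steifer} shows that Turing equivalence with no resource bound is not
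universal.

The only earlier proof of Theorem~\ref{main} that we know is Marks's, which was
modeled on Slaman and Steel's proof for arithmetic equivalence
\cite[Theorem 2.5]{MSS}. It starts from a continuous action of the free group
$\F_2$ whose orbit equivalence relation is universal \cite{DJK}, and forces
with finite approximations to a continuous function. For each machine and each
suitable pair of neighborhoods, a density argument diagonalizes against all
possible oracles at once.

We keep two of Marks's ideas. One is to code the points equivalent to $x$ by
iterated padding. The other is that only polylogarithmically many padded copies
of short strings lie within reach of a given computation. What we change is the
object being padded. We name each finite binary string by an incompressible
string, and represent a real by the names of its initial segments. The
reduction is then a single formula, \eqref{def_f} below, and one compression
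argument verifies it. There is no forcing or construction in stages, and we
need no group action, no continuity, and no previously known universal
equivalence relation. The use of incompressible strings of widely spaced
lengths in place of a diagonalization goes back to Hartmanis's proof
\cite{Hartmanis} that $\mathbf{P} \neq \mathbf{NP}$ relative to some oracle.
Representing reals by their sets of initial segments is the classical way of
making an almost disjoint family.

\subsection{Universality and Martin's game}

Marks also showed that Martin's game $G_A$ from \cite{Martin} defines an
ultrafilter on the $E$-invariant Borel sets, namely the sets $A$ for which
player I wins, and that $E$ is universal on each set in this ultrafilter
\cite[Theorem 1.2]{Marks}. The first assertion is independent of his
universality proof, and we do not revisit it. He obtained the second by
modifying his forcing argument. In Section~\ref{sec:large} we show that it
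follows from our argument too.

\section{Preliminaries}\label{sec:prelims}

Strings are binary, $|s|$ is the length of $s$, and juxtaposition denotes
concatenation. We write $\sigma \prec x$ if the string $\sigma$ is an initial
segment of $x \in \cantor$. Logarithms have base $2$. Time constructibility
means that $g(n)$ can be computed in time $O(g(n))$. From $g(n) \geq n^2$ we
get $g(n) \geq n+2$ for $n \geq 2$, and $g^\ell(2) \geq 2^{2^\ell}$ for all
$\ell$.

As in \cite{Marks}, the length of an oracle query is at most the space used by
the computation. Constant factors are absorbed by one more application of $g$.
So if $a \leT b$, there are a machine $M$ and a number $k$ such that
\begin{equation}\label{use}
\parbox{0.82\textwidth}{$M$ decides $a$ with oracle $b$, and for all large $n$,
its queries to $b$ on inputs of length $n$ have length at most $g^k(n)$.}
\end{equation}

The \define{Kolmogorov complexity} $C(r)$ of a string $r$ is the length of a
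shortest program for $r$ on a fixed optimal universal machine. Optimality means
that $C(\Phi(p)) \leq |p| + O(1)$ for each partial computable $\Phi$ (see
\cite[\S 2.1]{LV}). For $n \geq 1$, there are $2^{n-1}$ strings of length $n$
that begin with $1$, and only $2^{n-1}-1$ programs of length less than $n-1$.
So one of these strings has $C(r) \geq n-1$.

Finally, we use the Lusin--Novikov theorem \cite[18.10, 18.15]{Kechris}: if
$R \subseteq \cantor \times \cantor$ is Borel and each section
$R_x = \{y : (x,y) \in R\}$ is nonempty and countable, then there are Borel
functions $\gamma_1, \gamma_2, \ldots \from \cantor \to \cantor$ with
$R_x = \{\gamma_j(x) : j \geq 1\}$ for every $x$.

\section{A universality proof by incompressibility}

Every standard Borel space is isomorphic to a Borel subset of $\cantor$, and an
equivalence relation on such a subset extends to $\cantor$ by adding singleton
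classes. Hence Theorem~\ref{main} is immediate from the following.

\begin{thm}\label{main2}
Let $F$ be a countable Borel equivalence relation on $\cantor$. There is a
Borel map $f \from \cantor \to \langs$ such that for all $x$ and $y$,
\[ y \mathrel{F} x \implies f(y) \lem f(x)
\quad \text{and} \quad
f(y) \leT f(x) \implies y \mathrel{F} x. \]
\end{thm}

\begin{proof}
The language $f(x)$ will consist of names for the initial segments of $x$,
together with padded names for the initial segments of the points equivalent to
$x$. A machine can find an incompressible name only if some copy of it lies
within reach in the oracle, and the padding leaves only finitely many points
able to supply such a copy.

Fix Borel functions $\gamma_1, \gamma_2, \ldots$ such that the $F$-class of
each $x$ is $\{\gamma_j(x) : j \geq 1\}$. For $j \geq 1$, let $c_j(s)$ be the
string of the form $0 \cdots 01s$ whose length is $g^j(\max(|s|,2))$. The map
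$c_j$ is computable in time $O(g^j)$. The string $c_j(s)$ begins with $0$. It
determines $s$, and then its length determines $j$.

A \define{word} is a finite, possibly empty, sequence $w = (j_1, \ldots, j_m)$
of positive integers. Put
\[ \|w\| = j_1 + \cdots + j_m, \qquad
c_w = c_{j_m} \circ \cdots \circ c_{j_1}, \qquad
\gamma_w = \gamma_{j_1} \circ \cdots \circ \gamma_{j_m}. \]
A word is determined by its set of partial sums, so there are $2^\ell$ words
with $\|w\| \leq \ell$.

List all strings as $\sigma_0, \sigma_1, \ldots$. As a name for $\sigma_i$,
choose any string $r_i$ of length $g^{i^2}(2)$ that begins with $1$ and has
$C(r_i) \geq |r_i| - 1$. Thus $c_w(r_i)$ has length $g^{i^2 + \|w\|}(2)$.
Define
\begin{equation}\label{def_f}
f(x) = \{ c_w(r_i) : \sigma_i \prec \gamma_w(x) \},
\end{equation}
where $w$ ranges over words and $i$ over $\N$. This map is Borel because each
$\gamma_w$ is.

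For the first implication, note that $c_j(s) = c_v(r_i)$ holds exactly when $v$
is a word $w$ followed by $j$, and $s = c_w(r_i)$. In that case
$\gamma_v(x) = \gamma_w(\gamma_j(x))$. Hence
\begin{equation}\label{shift}
s \in f(\gamma_j(x)) \iff c_j(s) \in f(x),
\end{equation}
and so $c_j$ witnesses $f(\gamma_j(x)) \lem f(x)$.

For the second, let $M$ and $k$ satisfy \eqref{use} with $a = f(y)$ and
$b = f(x)$, and suppose that $y$ is not $F$-equivalent to $x$. Then $y$ differs
from each of the finitely many points $\gamma_w(x)$ with $\|w\| \leq k$. So
there are arbitrarily large $i > k$ such that $\sigma_i$ is an initial segment
of $y$ but of none of these points. Take a large such $i$, let $n = |r_i|$, and
let $B$ be the set of strings in $f(x)$ of length at most
$g^k(n) = g^{i^2+k}(2)$.

We can compute $r_i$ from $n$ and $B$. Indeed, $r_i$ is the only string of
length $n$ in $f(y)$ that begins with $1$, and $M$ with oracle $B$ decides
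$f(y)$ on all strings of length $n$.

However, $B$ has a short description. Each of its elements has the form
$c_w(r_h)$, where
\[ \sigma_h \prec \gamma_w(x) \quad \text{and} \quad
h^2 + \|w\| \leq i^2 + k. \]
We cannot have $h > i$, since $(i+1)^2 > i^2 + k$. We cannot have $h = i$,
since then $\|w\| \leq k$, contrary to the choice of $i$. So $h < i$, and
therefore $|r_h|^2 \leq g(|r_h|) \leq n$. Since $2^{i^2} \leq \log n$, the
number of pairs $(w, r_h)$ that occur is at most
$i \, 2^{i^2+k} = O(\log^2 n)$. Writing the entries of $w$ in unary, each pair
takes $O(\|w\| + |r_h|) = O(\sqrt{n})$ bits. From $n$ and the list of these
pairs, a fixed algorithm computes $B$ and then $r_i$. Thus
\[ n - 1 \leq C(r_i) = O(\sqrt{n} \log^2 n), \]
with a constant that does not depend on $i$. For large $i$ this is a
contradiction.
\end{proof}

The map $f$ is injective, since $r_i \in f(x)$ if and only if
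$\sigma_i \prec x$. It is continuous whenever the $\gamma_j$ are. In
particular, as in \cite{Marks}, the reduction is continuous when $F$ comes from
a continuous action of $\F_2$ on $\cantor$.

\section{Universality on large sets of degrees}\label{sec:large}

This section is not needed for Theorem~\ref{main}. We use the form of Martin's
game given in \cite[Definition 4.1]{Marks}.

\begin{defn}
For $A \subseteq \langs$, the game $G_A$ builds a language of nonempty strings.
In round $n = 1, 2, \ldots$, player I chooses its strings of length $n$ that
begin with $0$, and then player II chooses those that begin with $1$. Player I
wins if the language lies in $A$. If $\tau$ is a strategy for player I and $b$
is a language, then $\tau * b$ is the result of following $\tau$ while player
II chooses the strings $1s$ with $s \in b$.
\end{defn}

\begin{thm}[Marks {\cite[Theorem 1.2]{Marks}}]
Let $E$ be as in Theorem~\ref{main}. If $A$ is Borel and player I has a winning
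strategy in $G_A$, then $E \restriction A$ is universal.
\end{thm}

\begin{proof}
Let $\tau$ be a winning strategy and let $F$ be a countable Borel equivalence
relation on $\cantor$. Define $f$ by \eqref{def_f}, choosing the $r_i$ to be
incompressible relative to the oracle $\tau$. The compression argument is
unchanged when all its algorithms have access to $\tau$. So $y \mathrel{F} x$
whenever \eqref{use} holds for $a = f(y)$, $b = f(x)$, and a machine that may
also consult $\tau$ freely.

Write $a \oplus b = \{0s : s \in a\} \cup \{1s : s \in b\}$. Following Marks, we
insert the strategy into the coding:
\[ \hat{f}(x) = \tau * \Bigl( f(x) \oplus
\bigl\{ c_j(s) : j \geq 1,\ s \in \hat{f}(\gamma_j(x)) \bigr\} \Bigr). \]
We claim that this equation defines $\hat{f}$ by recursion on length, and that
the recursion computes $\hat{f}(x)$ up to length $n$ from $\tau$ and $f(x)$ up
to length $n$, uniformly in $n$ and $x$. For $n = 0$ there is nothing to
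compute. For $n > 0$, the first $n$ rounds of the game can be played once we
know $f(x)$ below length $n$, and whether $s \in \hat{f}(\gamma_j(x))$ for the
finitely many pairs $(j,s)$ with $|c_j(s)| < n$. Such an $s$ has length less
than $n$, so by induction it suffices to know which strings $t$ with
$|t| \leq |s|$ lie in $f(\gamma_j(x))$. By \eqref{shift}, this can be read from
$f(x)$ at the strings $c_j(t)$, all of length less than $n$. This proves the
claim.

In particular $\hat{f}$ is Borel, and its range lies in $A$ because $\tau$ is
winning. The map $s \mapsto 11c_j(s)$ reduces $\hat{f}(\gamma_j(x))$ to
$\hat{f}(x)$, so $y \mathrel{F} x$ implies $\hat{f}(y) \mathrel{E} \hat{f}(x)$.

Conversely, suppose $\hat{f}(y) \mathrel{E} \hat{f}(x)$, and take $k$ as in
\eqref{use} for $a = \hat{f}(y)$ and $b = \hat{f}(x)$. We have $s \in f(y)$ if
and only if $10s \in \hat{f}(y)$. By the claim, a machine with access to $\tau$
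can therefore decide $f(y)$ from $f(x)$, and on inputs of large length $n$ it
needs $f(x)$ only up to length $g^k(n+2) \leq g^{k+1}(n)$. Hence
$y \mathrel{F} x$.
\end{proof}

We close with a remark on quasi-orders. The proof of Theorem~\ref{main2} never
uses the symmetry of $F$. It applies to any Borel quasi-order on $\cantor$ in
which each point has countably many predecessors, if we let the $\gamma_j(x)$
list the predecessors of $x$. So polynomial time many-one and Turing
reducibility are universal among such quasi-orders. Lutz and Siskind \cite{LS}
have shown that Turing reducibility is not.

\begin{thebibliography}{9}

\bibitem{DJK}
R.~Dougherty, S.~Jackson, and A.~S. Kechris,
\emph{The structure of hyperfinite Borel equivalence relations},
Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem{Hartmanis}
J.~Hartmanis,
\emph{Generalized Kolmogorov complexity and the structure of feasible
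computations},
24th Annual Symposium on Foundations of Computer Science, IEEE, 1983, 439--445.

\bibitem{Kechris}
A.~S. Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LV}
M.~Li and P.~Vit\'anyi,
\emph{An Introduction to Kolmogorov Complexity and Its Applications},
3rd ed., Springer, 2008.

\bibitem{LS}
P.~Lutz and B.~Siskind,
\emph{Part 1 of Martin's Conjecture for order-preserving and measure-preserving
functions},
arXiv:2305.19646.

\bibitem{Marks}
A.~Marks,
\emph{The universality of polynomial time Turing equivalence},
arXiv:1601.03343.

\bibitem{MSS}
A.~Marks, T.~Slaman, and J.~Steel,
\emph{Martin's conjecture, arithmetic equivalence, and countable Borel
equivalence relations},
arXiv:1109.1875.

\bibitem{Martin}
D.~A. Martin,
\emph{The axiom of determinateness and reduction principles in the analytical
hierarchy},
Bull. Amer. Math. Soc. \textbf{74} (1968), 687--689.

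\bibitem{Steifer}
T.~Steifer,
\emph{On the nonuniversality of Turing equivalence},
arXiv:2612.13960.

\end{thebibliography}

\end{document}
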